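# Chains, products and exact complexity in the model theory of the modal μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three theorems on semantic properties of formulas of the modal μ-calculus. First, we answer a question of Fontaine and Venema: monotonicity, continuity, full and complete additivity, and the finite width, finite depth and single branch properties are all ExpTime-complete. Second, we prove a Chang–Łoś–Suszko theorem. A formula is preserved under unions of chains iff it is equivalent to one built from existential formulas by conjunction, disjunction, box and greatest fixpoints. The translation is effective, and this property is ExpTime-complete as well. Third, preservation under binary direct products is $\Pi^1_2$-complete. It therefore has no effective syntactic characterisation.

The positive results use labellings of trees which describe the limit behaviour of a formula along a family of approximations. For the single branch property we give a reduction to history-determinism of word automata.

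## 1. Introduction

A preservation theorem identifies the formulas that survive an operation on models with the formulas of a certain shape. First-order logic has textbook theorems of this kind for substructures, for enlarging a relation, for unions of chains and for products [4]. For the modal μ-calculus, D'Agostino & Hollenberg [5] proved the first two, the theorems of Łoś–Tarski and Lyndon. Fontaine & Venema [8] went on to characterise continuity and several related properties. They showed that each is decidable in elementary time, and their first open question asks for the exact complexity. We answer that question, and we treat the two remaining classical operations.

**Continuity and its relatives.** Let $\xi$ be monotone in a proposition letter $p$. The properties studied in [8] say that $\xi$, when true, stays true after $p$ is restricted to a suitable small set. According to the property, this is a singleton, a finite set, a finitely branching subtree, a subtree without infinite paths, or a branch. The procedures in [8] translate $\xi$ into a syntactic fragment and test the result for equivalence with $\xi$, at a cost of several exponentials. One exponential suffices.

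**Theorem A.** *Each of the following properties of μ-formulas is ExpTime-complete: monotonicity, the finite width property, the finite depth property, the single branch property, continuity, complete additivity and full additivity.*

The upper bound for monotonicity is folklore, since this property amounts to the validity of one implication. Van Benthem, ten Cate & Yang [2] use such reductions to validity for preservation properties in basic modal logic.

**Unions of chains.** A first-order sentence is preserved under unions of chains iff it is equivalent to a $\forall\exists$-sentence. For basic modal logic see de Rijke [15]. The classical proof needs compactness and the elementary chain theorem, and both fail in the presence of fixpoints. The statement must also change, since the universal formula $\mu x.\Box x$ holds in every finite path but not in an infinite one.

Call a formula in negation normal form *existential* if it contains no box. Define the fragment $\mu\mathrm{ML}^{\forall\exists}$ by
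$$\varphi ::= \varepsilon \mid x \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \Box\varphi \mid \nu x.\varphi ,$$
where $\varepsilon$ is existential and contains none of the variables bound by the displayed $\nu$-operators. Inside $\varepsilon$, fixpoints are unrestricted.

**Theorem B.** *There is an effective translation $\xi\mapsto\xi^{\forall\exists}\in\mu\mathrm{ML}^{\forall\exists}$ such that $\xi$ is preserved under unions of chains iff $\xi\equiv\xi^{\forall\exists}$. Deciding this property is ExpTime-complete.*

**Direct products.** The first-order sentences preserved under binary products form a recursively enumerable set, and Horn sentences capture the related notion for reduced products [4]. Sturm [17] studied Horn classes in basic modal logic. For the μ-calculus we obtain an impossibility result.

**Theorem C.** *The set of μ-formulas preserved under binary direct products is $\Pi^1_2$-complete. Hence no recursively enumerable set of formulas, indeed no $\Sigma^1_2$ set, captures this property up to equivalence.*

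**Proof method.** The truth of a formula at a point depends only on the proposition letters and diamond formulas that hold there. We label trees with such local data. The labels need not describe the tree itself. They describe what happens in sufficiently large approximations of it, and they come with witnesses that a formula of polynomial size can check. This handles chains and finite depth, while finite width reduces to a single implication.

The single branch property needs another idea. It asks whether separate runs of a word automaton on the branches of a tree can be replaced by one run on the tree. Boker, Kuperberg, Kupferman & Skrzypczak [3] related questions of this kind to history-determinism. We adapt their argument and apply the 2-token theorem of Lehtinen & Prakash [13].

**Overview.** Sections 2 and 3 contain preliminaries and common tools. Sections 4–6 treat the finite width, finite depth and single branch properties, and Section 7 completes the proof of Theorem A. Theorems B and C are proved in Sections 8 and 9.

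## 2. Preliminaries

We assume familiarity with the μ-calculus and with parity games [10].

### 2.1. Structures

In a Kripke structure $\mathbb S=(S,R,V)$ over a finite set of proposition letters, the *colour* $c(s)$ is the set of letters true at $s$. We write $\mathbb S[p{\upharpoonright}U]$ for the result of replacing $V(p)$ by $V(p)\cap U$. To *erase* $p$ is to restrict it to $\varnothing$. Substructures are induced.

A *homomorphism* is a map $f$ that preserves edges and satisfies $c(f(s))=c(s)$. It is a *bounded morphism* if, moreover, every successor of $f(s)$ is the image of a successor of $s$. Truth is invariant under bisimulations, and in particular under bounded morphisms.

For a tree $T$, we write $T\Vdash\varphi$ for truth at the root, and $T_u$ for the subtree generated by $u$. An *initial subtree* is a set of points that contains the root and is closed under parents. We also regard it as a substructure. Its *exits* are the points outside it whose parent is inside. It is *noetherian* if it contains no infinite path. A *branch* is a maximal path from the root.

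The *ω-expansion* of $(\mathbb S,s_0)$ is the tree of sequences $s_0k_1s_1\cdots k_ns_n$ with $s_{i-1}Rs_i$ and $k_i\in\omega$, coloured by their last points. We call $k_n$ the *index* of such a sequence. The ω-expansion is bisimilar to $(\mathbb S,s_0)$. Every tree is, up to isomorphism, an initial subtree of its ω-expansion.

### 2.2. Formulas

We represent formulas as graphs, called *parity formulas* in [12]. Each node has a priority and is labelled by a literal, $\top$, $\bot$, $\wedge$, $\vee$, $\Diamond$ or $\Box$. Truth is given by the evaluation game on pairs of a node and a point. Player $\exists$ moves at $\vee$ and $\Diamond$, and wins an infinite match if the highest priority seen infinitely often is even. Each node is itself a formula.

An ordinary formula has an equivalent graph no larger than its closure. Conversely, a graph can be effectively turned into an ordinary formula, and a box-free graph gives a box-free formula. Negation is dualisation of the graph. Our upper bounds hold for graphs, and our lower bounds already hold for ordinary formulas. We abbreviate $\Box^*\varphi:=\nu x.\varphi\wedge\Box x$.

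**Fact 2.1** ([6, 7]). *Satisfiability and validity are ExpTime-complete.*

### 2.3. Automata

A *disjunctive automaton* has finitely many states with priorities, an initial state $a_I$, and for each state $a$ a set $\Theta(a)$ of pairs $(c,B)$. Here $c$ is a colour and $B$ is a set of states. A *run from $a$* on a tree assigns states $a_u$ to the points, with $a$ at the root, so that
$$(c(u),\{a_v\mid v\text{ a child of }u\})\in\Theta(a_u)$$
for all $u$, and so that every infinite branch satisfies the parity condition.

**Fact 2.2** ([11]; for the bounds, [12]). *From a formula $\varphi$ one can compute in exponential time a disjunctive automaton with polynomially many priorities such that:*

1. *every tree with a run from $a_I$ satisfies $\varphi$;*
2. *the ω-expansion of every pointed model of $\varphi$ has a run from $a_I$.*

The states from which some tree has a run are found by solving a parity game, again in exponential time.

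A *word automaton* is a nondeterministic parity automaton $(Q,q_0,\delta,\Omega)$ over a finite alphabet $\Sigma$. We also run it on $\Sigma$-labelled trees. A run is then a map $\rho$ with $\rho(u)\in\delta(q,\text{label of }u)$, where $q$ is the state of the parent of $u$, or $q_0$ if $u$ is the root. It is *accepting* if every infinite branch satisfies the parity condition. By adding a rejecting sink we may make every set $\delta(q,a)$ nonempty.

In the *letter game*, $\forall$ repeatedly picks a letter and $\exists$ answers with a transition. She wins if her run is accepting or his word is not in the language. The automaton is *history-deterministic* if she has a winning strategy. In the *2-token game* of Bagnol & Kuperberg [1], $\forall$ also extends two runs of his own after each of her moves. She wins if her run is accepting or neither of his runs is.

**Fact 2.3** (2-token theorem [13]). *A nondeterministic parity word automaton is history-deterministic iff $\exists$ wins its 2-token game.*

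## 3. First steps

Until the end of Section 8 we fix a formula $\xi$. We add to its graph a dual copy, so that each node $g$ has a negation $\bar g$. Let $K$ be the set of nodes $g$ for which $\Diamond g$ is a node. All auxiliary proposition letters introduced below are fresh.

**Definition 3.1.** The *type* and the *profile* of a point $s$ are
$$\mathrm{tp}(s):=\{g\in K\mid s\Vdash g\},\qquad \mathrm{pr}(s):=\{g\in K\mid s\Vdash\Diamond g\}=\bigcup_{sRt}\mathrm{tp}(t).$$
The type and profile of a tree are those of its root.

The formula $g^\flat$ is obtained from $g$ by replacing every node $\Diamond h$ with a letter $m_h$, and every node $\Box h$ with $\neg m_{\bar h}$. For a colour $c$ and a set $M\subseteq K$, write $(c,M)\Vdash g$ if $g^\flat$ is true under $c\cup\{m_h\mid h\in M\}$. Put $\mathrm{tp}(c,M):=\{g\in K\mid(c,M)\Vdash g\}$.

We identify a valuation of the letters $m_h$ with the labelling $M(u)=\{h\mid u\Vdash m_h\}$.

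**Proposition 3.2.**

1. *For every node $g$ and point $s$, we have $s\Vdash g$ iff $(c(s),\mathrm{pr}(s))\Vdash g$.*
2. *Let $Y$ be a common initial subtree of $T$ and $T'$. Suppose that for each $u\in Y$, the union of the types of the children of $u$ outside $Y$ is the same in both trees. Then $T\Vdash\xi$ iff $T'\Vdash\xi$.*

*Proof.* In a parity game we may make any set of positions terminal, awarding each to the player who wins from it. This changes no winner, since a winning strategy stays in its owner's winning region.

For (1), do this at the modal positions over $s$. What remains is the game for $g^\flat$.

For (2), do it at the positions over the exits of $Y$. At $(\Diamond g,u)$, player $\exists$ has a winning move out of $Y$ iff $g$ belongs to the union in question. At $(\Box g,u)$, player $\forall$ has one iff $\bar g$ does. The other moves out of $Y$ lose at once and can be deleted. So both games reduce to the same game over $Y$. ∎

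Let $g^\bot:=g[\bot/p]$. Several further translations will be specified by their clauses for the modalities. Each copies the graph, keeps its other labels and its priorities, and gives auxiliary nodes priority $0$. All of them have linear size.

The formula $\xi$ is *monotone* in $p$ if enlarging $V(p)$ never makes it false. Clearly this holds iff
$$\xi[p\wedge q/p]\to\xi\quad\text{is valid.}\tag{1}$$

**Definition 3.3.** Let $Y$ be an initial subtree of $T$. The tree $T^Y$ is obtained from $Y$ as follows. For every $u\in Y$ and every child $v$ of $u$ in $T$, *whether or not $v\in Y$*, attach below $u$ a new copy of $T_v$ with $p$ erased.

**Proposition 3.4.** *If $\xi$ is monotone in $p$ and $T^Y\Vdash\xi$, then $T[p{\upharpoonright}Y]\Vdash\xi$.*

*Proof.* Let $\pi:T^Y\to T$ be the projection. Enlarge the interpretation of $p$ in $T^Y$ to $\pi^{-1}(V(p)\cap Y)$. Then $\xi$ stays true, and $\pi$ becomes a bounded morphism onto $T[p{\upharpoonright}Y]$. ∎

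## 4. Finite width property

**Definition 4.1.** The formula $\xi$ has the *finite width property* if it is monotone in $p$ and every tree $T\Vdash\xi$ has a finitely branching initial subtree $U$ with $T[p{\upharpoonright}U]\Vdash\xi$.

Define a translation by
$$(\Diamond g)^\circ:=\Diamond g^\circ\vee\Diamond g^\bot,\qquad(\Box g)^\circ:=\Box g^\circ\wedge\Box g^\bot .$$
A move to $g^\bot$ corresponds to a move into an erased copy. Hence $T\Vdash\xi^\circ$ iff $T^T\Vdash\xi$.

**Theorem 4.2.** *A monotone formula $\xi$ has the finite width property iff $\xi\to\xi^\circ$ is valid.*

*Proof.* Suppose the implication is valid and $T\Vdash\xi$. Then $\exists$ has a positional winning strategy for $\xi$ on $T^T$. Let $Y$ be the least subset of $T$ that contains the root and is closed under those moves of her strategy that stay in $T$. She makes at most one move for each diamond node and each point, so $Y$ is finitely branching. The substructure $T^Y$ of $T^T$ is closed under her moves, whence $T^Y\Vdash\xi$. Now apply Proposition 3.4.

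Conversely, suppose that $\xi$ has the property and $T\Vdash\xi$. Let $T'$ be the ω-expansion of $T$, and choose a finitely branching $U$ with $T'[p{\upharpoonright}U]\Vdash\xi$. For each $u\in T'$ pick $k_u\in\omega$ such that no child of $u$ with index $k_u$ lies in $U$. Let $U'$ consist of the points reached from the root without ever passing from a point $u$ to a child with index $k_u$.

Then $U\subseteq U'$, so $T'[p{\upharpoonright}U']\Vdash\xi$. At each point of $U'$, every child of the underlying point of $T$ has copies both inside and outside $U'$. Thus $T'[p{\upharpoonright}U']$ is bisimilar to $T^T$, and $T\Vdash\xi^\circ$. ∎

## 5. Finite depth property

**Definition 5.1.** The formula $\xi$ has the *finite depth property* if it is monotone in $p$ and every tree $T\Vdash\xi$ has a noetherian initial subtree $U$ with $T[p{\upharpoonright}U]\Vdash\xi$.

A counterexample has to defeat every noetherian subtree. We shall see that one labelling and one partition of the tree can certify this.

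Use a letter $z$ to mark the partition. The *region* $Z_u$ of a point $u\Vdash z$ consists of $u$ and those descendants that are reached without meeting another $z$-point. For $\heartsuit\in\{\Diamond,\Box\}$ put
$$(\heartsuit g)^z:=\heartsuit\big((z\wedge g^\bot)\vee(\neg z\wedge g^z)\big).$$
For a $z$-point $u$ we then have $u\Vdash g^z$ iff $T_u[p{\upharpoonright}Z_u]\Vdash g$. Let $\delta_\xi$ be the conjunction of
$$\xi\wedge\neg\xi^\flat\wedge z\wedge\Box^*\mu x.\Box(z\vee x),\tag{2}$$
$$\Box^*\bigwedge_{g\in K}\big(m_g\leftrightarrow\Diamond g^\flat\big),\tag{3}$$
$$\Box^*\Big(z\to\bigwedge_{g\in K}\big(m_g\leftrightarrow(\Diamond g)^z\big)\Big).\tag{4}$$
The last conjunct of (2) says that every infinite branch meets $z$ infinitely often. Formula (3) says that $M(u)$ is the union of the sets $\mathrm{tp}(c(v),M(v))$ over the children $v$ of $u$. Formula (4) says that, at a $z$-point $u$, the label $M(u)$ is the profile of $T_u[p{\upharpoonright}Z_u]$.

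**Theorem 5.2.** *A monotone formula $\xi$ has the finite depth property iff $\delta_\xi$ is unsatisfiable.*

*Proof.* Suppose that a tree $T$ satisfies $\delta_\xi$, and let $U$ be a noetherian initial subtree. Let $U'$ be the union of the regions whose roots lie in $U$. This is an initial subtree containing $U$. It is noetherian: an infinite branch in $U'$ would contain infinitely many roots of regions, all in $U$, and so would lie in $U$.

Every exit of $U'$ is a $z$-point. Obtain $U''$ from $U'$ by adding the regions of its exits. By (4), each exit $v$ of $U'$ has profile $M(v)$ in $T[p{\upharpoonright}U'']$, and its colour is unchanged. By well-founded induction, using (3) and Proposition 3.2(1), each $u\in U'$ has profile $M(u)$ there as well. As the root satisfies $\neg\xi^\flat$, we get $T[p{\upharpoonright}U'']\nVdash\xi$. Monotonicity gives $T[p{\upharpoonright}U]\nVdash\xi$. Since $T\Vdash\xi$, the property fails.

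Conversely, let $T\Vdash\xi$ be a tree on which no noetherian restriction of $p$ satisfies $\xi$. Call $M\subseteq K$ *cofinal at $u$* if every noetherian initial subtree of $T_u$ is contained in another one, $U$, such that $T_u[p{\upharpoonright}U]$ has profile $M$.

Each $M$ that is not cofinal at $u$ has a noetherian subtree witnessing this. Let $N_u$ be the union of $\{u\}$ and these finitely many witnesses. It is noetherian, and every noetherian initial subtree $U\supseteq N_u$ of $T_u$ yields a cofinal profile. In particular, cofinal profiles exist.

**Claim.** If $M$ is cofinal at $u$, there are profiles $M_v$, cofinal at the children $v$ of $u$, with $M=\bigcup_v\mathrm{tp}(c(v),M_v)$.

*Proof of Claim.* The set $\{u\}\cup\bigcup_vN_v$ is noetherian. Extend it to a noetherian $U$ that yields the profile $M$, and let $M_v$ be the profile of $v$ in $T_u[p{\upharpoonright}U]$. It is cofinal because $U\cap T_v\supseteq N_v$. The equation follows from Proposition 3.2(1), as $v\in U$. ◀

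Starting from a cofinal profile at the root, the Claim gives a labelling by cofinal profiles that satisfies (3). The label of the root comes from a noetherian restriction, so the root satisfies $\neg\xi^\flat$.

It remains to interpret $z$. Mark the root. Whenever $u$ is marked, choose a noetherian initial subtree $Z_u$ of $T_u$ that yields the profile $M(u)$, and mark its exits. This makes (2) and (4) true. ∎

## 6. The single branch property

**Definition 6.1.** The formula $\xi$ has the *single branch property* if it is monotone in $p$ and every tree $T\Vdash\xi$ has a branch $U$ with $T[p{\upharpoonright}U]\Vdash\xi$.

**Theorem 6.2.** *The single branch property is decidable in exponential time.*

We first restate the property without changes of valuation. Take letters $e_g$ for $g\in K$, and put
$$\lambda:=\Box^*\bigwedge_{g\in K}(e_g\leftrightarrow\Diamond g^\bot).$$
In this section colours include these letters. Every tree has exactly one valuation of them that satisfies $\lambda$. If $T\Vdash\lambda$ then $T^Y\Vdash\lambda$, because $\lambda$ does not contain $p$ and the two trees are bisimilar once $p$ is erased.

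Write ${\downarrow}\varphi$ for the class of initial subtrees of tree models of $\varphi$, and put
$$\mathcal P:={\downarrow}\lambda,\qquad\mathcal N:={\downarrow}(\lambda\wedge\neg\xi).$$

**Proposition 6.3.** *Let $\xi$ be monotone, and let $Y$ be an initial subtree of a tree $T\Vdash\lambda$. Then $Y\in\mathcal N$ iff $T^Y\nVdash\xi$.*

*Proof.* If $T^Y\nVdash\xi$, then $T^Y$ witnesses $Y\in\mathcal N$.

Conversely, let $Y$ be an initial subtree of $T'\Vdash\lambda\wedge\neg\xi$. Monotonicity and Proposition 3.4 give $(T')^Y\nVdash\xi$. In both $T^Y$ and $(T')^Y$, the types of the children of $u\in Y$ outside $Y$ have union $\{g\mid e_g\in c(u)\}$. So $T^Y\nVdash\xi$ by Proposition 3.2(2). ∎

**Proposition 6.4.** *The formula $\xi$ has the single branch property iff it has the finite width property and satisfies:*

> (†) *If $Y\in\mathcal P$ and every branch of $Y$ belongs to $\mathcal N$, then $Y\in\mathcal N$.*

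*Proof.* Suppose that $\xi$ has the single branch property. Then it clearly has the finite width property. Let $Y$ be an initial subtree of $T\Vdash\lambda$ with $Y\notin\mathcal N$. By Proposition 6.3, $T^Y\Vdash\xi$. Choose a branch $U$ of $T^Y$ with $T^Y[p{\upharpoonright}U]\Vdash\xi$, and a branch $Z$ of $Y$ containing $U\cap Y$. In $T^Y$ the letter $p$ holds only inside $Y$, so $T^Y[p{\upharpoonright}Z]\Vdash\xi$. This tree is bisimilar to $T^Z$. Hence $Z\notin\mathcal N$, which proves (†).

For the converse, let $T\Vdash\xi$. We may assume $T\Vdash\lambda$. Theorem 4.2 gives $T^T\Vdash\xi$, so $T\in\mathcal P\setminus\mathcal N$. By (†), some branch $Z$ of $T$ is outside $\mathcal N$. Then $T^Z\Vdash\xi$, and Proposition 3.4 gives $T[p{\upharpoonright}Z]\Vdash\xi$. ∎

Next we describe $\mathcal P$ and $\mathcal N$ by word automata. Let $\Sigma$ consist of the colours and a new symbol $\#$. A $\Sigma$-labelled tree is *padded* if it has no leaves, its root is not labelled $\#$, and all children of $\#$-points are $\#$-points. Its *body* consists of the points not labelled $\#$.

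**Proposition 6.5.** *From a formula $\varphi$ one can compute in exponential time a word automaton $\mathbb W_\varphi$, with polynomially many priorities, which has an accepting run on a leafless tree iff that tree is padded and its body is in ${\downarrow}\varphi$.*

*Proof.* We may assume that $\varphi$ is satisfiable. Take the automaton of Fact 2.2. Delete the states from which no tree has a run, together with the transitions that mention them.

The states of $\mathbb W_\varphi$ are $q_0$, $q_\#$, and the pairs $(a,B)$ such that $(c,B)\in\Theta(a)$ for some $c$. A pair $(a,B)$ has the priority of $a$, and the other two states have priority $0$. The only transitions are
$$\begin{aligned}
\delta(q_0,c)&=\{(a_I,B)\mid(c,B)\in\Theta(a_I)\},\\
\delta((a,B),c)&=\{(b,B')\mid b\in B,\ (c,B')\in\Theta(b)\},\\
\delta((a,B),\#)&=\delta(q_\#,\#)=\{q_\#\}.
\end{aligned}$$

A leafless tree with an accepting run is clearly padded. To each point of its body with state $(a,B)$ attach, for every $b\in B$, a tree with a run from $b$. The extended body has a run of the disjunctive automaton, so it satisfies $\varphi$.

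Conversely, a body in ${\downarrow}\varphi$ is an initial subtree of the ω-expansion of a model of $\varphi$. Take a run of the disjunctive automaton on that expansion. Label each point of the body with its state and the set of states of all its children in the expansion, and label the $\#$-points with $q_\#$. This is an accepting run of $\mathbb W_\varphi$. ∎

**Proof of Theorem 6.2.** By (1), Theorem 4.2 and Proposition 6.4, it suffices to decide (†). Put $\mathbb P:=\mathbb W_\lambda$ and $\mathbb N:=\mathbb W_{\lambda\wedge\neg\xi}$, with rejecting sinks added. Every tree is the body of a padded tree, and $\mathcal N$ is closed under initial subtrees. So (†) is equivalent to:

> (‡) If a leafless tree has an accepting $\mathbb P$-run and $\mathbb N$ accepts each of its branches, then the tree has an accepting $\mathbb N$-run.

Let $\Gamma$ be the product of $\Sigma$ with the state set of $\mathbb P$. Call a word in $\Gamma^\omega$ *certified* if its second component is an accepting $\mathbb P$-run on its first component.

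Let $\mathbb A$ be the automaton over $\Gamma$ that guesses an $\mathbb N$-run on the first component, and accepts if that run is accepting or the word is not certified. It checks the transitions of the second component deterministically, so its only nondeterminism is that of $\mathbb N$. Its acceptance condition is a disjunction of two parity conditions. A latest appearance record [10] on pairs of priorities turns this into a single parity condition, without adding nondeterminism. Thus $\mathbb A$ has exponential size and polynomially many priorities.

**Claim.** Condition (‡) holds iff $\mathbb A$ is history-deterministic.

*Proof of Claim.* Suppose that $\exists$ wins the letter game. Take a tree as in (‡) and add an accepting $\mathbb P$-run to its labels. Apply her strategy along every branch. Her choices depend only on the past, so they define one $\mathbb N$-run on the tree. Each branch is in the language of $\mathbb A$, so her run of $\mathbb A$ on it is accepting. Since the branch is certified, the $\mathbb N$-run is accepting on it.

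Otherwise, as ω-regular games are determined, $\forall$ has a winning strategy. Consider the tree of all finite sequences of $\mathbb N$-states that $\exists$ can choose against it, and label each sequence with his next letter. This tree is leafless, and each branch is a match that he wins. So on each branch her run of $\mathbb A$ is rejecting. This means that the word is certified and her $\mathbb N$-run is rejecting. The word is nevertheless in the language of $\mathbb A$, so $\mathbb N$ accepts its first component.

The first components of the labels therefore give a tree satisfying the hypotheses of (‡). Let $\rho$ be any $\mathbb N$-run on it. Follow the branch that passes from each sequence $u$ to its extension by $\rho(u)$. Along this branch $\rho$ is the run chosen by $\exists$, so it is rejecting. Hence (‡) fails. ◀

By Fact 2.3 it remains to solve the 2-token game on $\mathbb A$. This game has exponentially many positions. Its winning condition depends on which triples of priorities occur infinitely often, and there are polynomially many triples. A latest appearance record gives a parity game of exponential size with polynomially many priorities, which can be solved in exponential time. ∎

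## 7. Continuity and additivity

On a structure $\mathbb S$, let $F(U)$ be the set of points where $\xi$ holds when $p$ is interpreted as $U$.

**Definition 7.1.** The formula $\xi$ is *continuous* if, on every structure, $F(U)$ is the union of the sets $F(U_0)$ with $U_0\subseteq U$ finite. It is *completely additive* if $F$ always preserves unions of nonempty families, and *fully additive* if $F$ always preserves all unions.

**Fact 7.2** ([8, Section 8]). *A formula is continuous iff it has both the finite width and the finite depth property.*

**Proof of Theorem A.** By (1) and Theorems 4.2 and 5.2, monotonicity, finite width and finite depth reduce in polynomial time to validity. By Fact 7.2, so does continuity.

A map preserves unions of nonempty families iff it is continuous and preserves binary unions. So $\xi$ is completely additive iff it is continuous and
$$\xi[p\vee q/p]\leftrightarrow(\xi\vee\xi[q/p])$$
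is valid. For full additivity we require in addition that $\neg\xi^\bot$ be valid. Fact 2.1 and Theorem 6.2 now give all the upper bounds.

For the lower bounds, let $\chi$ be a formula without $p$. If $\chi$ is unsatisfiable, then $\chi\wedge\neg p$ is equivalent to $\bot$ and has all seven properties. If $\chi$ is satisfiable, then $\chi\wedge\neg p$ is not monotone and has none of them. ∎

**Remark 7.3.** The six properties other than monotonicity remain hard for formulas positive in $p$. For $\chi$ without $p$ and $q$, use $\Diamond(q\wedge\chi)\wedge\Diamond(\neg q\wedge\Box^*p)$. If $\chi$ is satisfiable, consider a root with two children. Let the first generate a model of $q\wedge\chi$, and the second a complete ω-branching tree on which $p\wedge\neg q$ holds everywhere. This tree refutes all six properties.

## 8. Unions of chains

**Definition 8.1.** A *chain* is a nonempty family of structures that is linearly ordered by the substructure relation. A formula is *preserved under unions of chains* if, whenever it holds at a point $s$ in every member of a chain, it holds at $s$ in the union.

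We begin with the easy half of Theorem B.

**Proposition 8.2.** *Every formula of $\mu\mathrm{ML}^{\forall\exists}$ is preserved under unions of chains.*

*Proof.* Given a chain $(\mathbb S_i)_{i\in I}$, take an ultrafilter on $I$ containing all nonempty final segments. In the evaluation game on the union, $\exists$ stays in positions $(g,u)$ such that $u$ belongs to $\mathbb S_i$ and $\mathbb S_i,u\Vdash g$ for almost all $i$.

She can do so at a disjunction because the filter is an ultrafilter. Conjunctions and unfoldings preserve the condition. So do box moves, since each edge of the union lies in almost all $\mathbb S_i$. When an existential subformula is reached she wins, because existential formulas are preserved under extensions. An infinite match that never reaches one unfolds only greatest fixpoints, so she wins it too. ∎

For the hard half we use the following labellings.

**Definition 8.3.** A *limit labelling* of a tree $T$ with root $t$ is a map $M$ from $T$ to subsets of $K$ such that:

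- (L1) $(c(t),M(t))\Vdash\xi$;
- (L2) $\mathrm{tp}(c(v),M(v))\subseteq M(u)$ whenever $v$ is a child of $u$;
- (L3) for every $u$ and every $g\in M(u)$ there is a tree $W_{u,g}$ with $g\in\mathrm{tp}(W_{u,g})\subseteq M(u)$, together with a homomorphism $W_{u,g}\to T$ that sends the root to a child of $u$.

We call the trees $W_{u,g}$ *witnesses*. No condition is imposed on the infinite branches of $T$. If $T\Vdash\xi$, the true profiles form a limit labelling, with the subtrees generated by children as witnesses.

**Proposition 8.4.** *One can compute a formula $\xi^{\forall\exists}\in\mu\mathrm{ML}^{\forall\exists}$ that holds in a tree iff the tree has a limit labelling.*

*Proof.* For any formula $\varphi$ we first construct an existential formula ${\uparrow}\varphi$ that holds in a tree $T$ iff some tree model of $\varphi$ has a root-preserving homomorphism to $T$. The construction is in the style of [5]. Take the automaton of Fact 2.2 and read each state $a$, with its priority, as
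$$\bigvee_{(c,B)\in\Theta(a)}\Big(c\wedge\bigwedge_{b\in B}\Diamond b\Big),$$
where a colour stands for the conjunction of literals describing it.

If a tree model of $\varphi$ maps to $T$, then so does its ω-expansion, and $\exists$ wins by following the image of a run. Conversely, a winning strategy unfolds into a tree that has a run and maps to $T$.

Now take a variable $x_M$ for each $M\subseteq K$, and consider the greatest solution of the equations
$$x_M=\Box\bigvee\{c\wedge x_N\mid\mathrm{tp}(c,N)\subseteq M\}\ \wedge\ \bigwedge_{g\in M}\Diamond{\uparrow}\Big(g\wedge\bigwedge_{h\in K\setminus M}\bar h\Big).$$
Put $\xi^{\forall\exists}:=\bigvee\{c\wedge x_M\mid(c,M)\Vdash\xi\}$. Eliminating the variables one at a time gives a formula of $\mu\mathrm{ML}^{\forall\exists}$.

A limit labelling gives a post-fixed point of the equations, by interpreting $x_M$ as the set of points labelled $M$. Conversely, if $\xi^{\forall\exists}$ holds, we can choose labels from the root downwards so that $u\Vdash x_{M(u)}$ and (L1), (L2) hold. The second conjunct of each equation then gives (L3). ∎

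The next proposition replaces the elementary chain argument. It takes limits twice. The first limit produces the infinite branches of the tree, and the second absorbs the witnesses that were added on the way.

**Proposition 8.5.** *Every tree with a limit labelling is bisimilar to the union of an ω-chain of trees, each of which is the union of an ω-chain of tree models of $\xi$.*

*Proof.* Fix $T$, a limit labelling $M$, and witnesses. Let $S$ be any tree with a root-preserving homomorphism $f:S\to T$. Obtain $S^+$ by attaching below each $u\in S$ a new copy of $W_{f(u),g}$, for every $g\in M(f(u))$. By (L3), $f$ extends to a homomorphism $S^+\to T$.

**Claim.** $S^+$ is the union of an ω-chain of models of $\xi$.

*Proof of Claim.* Let $S^+_n$ consist of the points of $S$ of depth at most $n$ and the witnesses attached to them. We show by downward induction on depth that each such point $u\in S$ has profile $M(f(u))$ in $S^+_n$.

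By (L3), the types of the witnesses attached to $u$ have union exactly $M(f(u))$. At depth $n$ there are no other children. At smaller depth, a child $v\in S$ has type $\mathrm{tp}(c(v),M(f(v)))$, by induction and Proposition 3.2(1). By (L2) it adds nothing to the union.

By (L1) it follows that $S^+_n\Vdash\xi$. ◀

Now define trees $T_k$ and bounded morphisms $f_k:T_k\to T$. Start with $T_0:=T$ and the identity. Given $T_k$ and $f_k$, form $T_k^+$ with its homomorphism $f$ to $T$. Obtain $T_{k+1}$ by attaching below each $u\in T_k^+$, for every child $v$ of $f(u)$, a new copy of the subtree of $T$ generated by $v$. Then $f$ extends to a bounded morphism $f_{k+1}$. We have
$$T_0\subseteq T_0^+\subseteq T_1\subseteq T_1^+\subseteq\cdots .$$
Let $T_\omega$ be the union. The union $f_\omega$ of the maps $f_k$ is a bounded morphism $T_\omega\to T$. Also $T_\omega=\bigcup_kT_k^+$, and the Claim applies to each $T_k^+$. ∎

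The same construction yields a test of polynomial size. We use a letter $r$ for roots of witnesses and a letter $w$ for their other points. Put
$$(\Diamond g)^w:=\Diamond(w\wedge g^w),\qquad(\Box g)^w:=\Box(\neg w\vee g^w),$$
$$\gamma_\xi:=\neg\xi\wedge\xi^\flat\wedge\Box^*\bigwedge_{g\in K}\Big((\Diamond g^\flat\to m_g)\wedge\big(m_g\leftrightarrow\Diamond(r\wedge g^w)\big)\Big).$$

**Proposition 8.6.** *The formula $\gamma_\xi$ is satisfiable iff some tree with a limit labelling falsifies $\xi$.*

*Proof.* For a point $v$ of a tree, let $W(v)$ consist of $v$ and the descendants reached from it by passing only to $w$-points. Then $v\Vdash g^w$ iff $W(v)\Vdash g$.

In a tree model of $\gamma_\xi$, the letters $m_g$ define a labelling satisfying (L1) and (L2). The trees $W(v)$, for the $r$-children $v$ of $u$, are witnesses for (L3).

Conversely, let $T\nVdash\xi$ have a limit labelling $M$, and form $T_\omega$ as above. Label it with $M\circ f_\omega$. Make $r$ true exactly at the roots of all attached witnesses, and $w$ exactly at their other points. For every $r$-point $v$, the tree $W(v)$ is then exactly the witness attached there. Since $f_\omega$ is a bounded morphism, $T_\omega\nVdash\xi$. The other conjuncts of $\gamma_\xi$ follow from (L1)–(L3). ∎

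**Proof of Theorem B.** The implication $\xi\to\xi^{\forall\exists}$ is always valid, since true profiles form a limit labelling. If $\xi$ is preserved under unions of chains, Propositions 8.4 and 8.5 give the converse implication on trees, and hence on all structures. If $\xi\equiv\xi^{\forall\exists}$, then $\xi$ is preserved by Proposition 8.2.

It follows from Proposition 8.6 that $\xi$ is preserved iff $\gamma_\xi$ is unsatisfiable. This gives the upper bound.

For hardness, given $\chi$ without $q$, consider $\Diamond(q\wedge\chi)\wedge\Diamond(\neg q\wedge\mu x.\Box x)$. If $\chi$ is unsatisfiable, this formula is preserved. Otherwise take a root with two children, the first generating a model of $q\wedge\chi$ and the second a finite $\neg q$-path. Lengthening the path gives a chain of models whose union is not a model. ∎

## 9. Direct products

**Definition 9.1.** The *product* $\mathbb S\times\mathbb S'$ has universe $S\times S'$. An edge or a proposition letter holds in it iff it holds in both coordinates. A formula $\xi$ is *preserved under binary products* if $\mathbb S,s\Vdash\xi$ and $\mathbb S',s'\Vdash\xi$ imply $\mathbb S\times\mathbb S',(s,s')\Vdash\xi$.

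In our reduction the two factors answer queries independently, and the product compares their answers. This idea is familiar from undecidability proofs in distributed synthesis [14].

A relation on words is *synchronous* if it is recognised by a finite automaton reading both words in parallel, with the shorter one padded. A *rule system* consists of a finite alphabet $A\supseteq\{0,1\}$, a word $u_0\in A^*$, and two synchronous relations $\Rightarrow_0,\Rightarrow_1$ on $A^*$. Let $C=\{\mathsf a_0,\mathsf a_1,\mathsf{off}\}$ be a set of *answers* disjoint from $A$. Given $f:A^*\to C$, call $u$ *active* if $f(u)\ne\mathsf{off}$. We say that $f$ is a *solution* if:

- (S1) $u_0$ is active;
- (S2) if $f(u)=\mathsf a_b$ and $u\Rightarrow_bv$, then $v$ is active;
- (S3) no word in $\{0,1\}^\omega$ has infinitely many active prefixes.

**Proposition 9.2.** *Solvability of rule systems is $\Sigma^1_2$-hard.*

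*Proof.* Let $E\subseteq\omega$ be $\Sigma^1_2$. By Kleene's normal form [16] there is a decidable predicate $Q$ such that $n\in E$ iff, for some $\alpha\in2^\omega$, the tree $\{\sigma\in\omega^{<\omega}\mid Q(n,\alpha{\upharpoonright}|\sigma|,\sigma)\}$ has no infinite branch.

For binary words $x,y$ of equal length, let $P(n,x,y)$ say that $y=0^{\sigma_1}1\cdots0^{\sigma_j}1$ for some $\sigma$ of length $j\geq1$, and that $Q(n,x{\upharpoonright}j,\sigma)$ holds. Then $n\in E$ iff
$$\exists\alpha\in2^\omega\ \forall\beta\in2^\omega:\ P(n,\alpha{\upharpoonright}k,\beta{\upharpoonright}k)\text{ holds for only finitely many }k.\tag{5}$$

Given $n$, take a deterministic Turing machine that decides $P(n,x,y)$ and keeps $y$ on a separate track. Write its configurations in an alphabet avoiding $0$, $1$ and a further symbol $\S$. Put $u_0:=\S$, and let $\Rightarrow_b$ relate:

- $\S x$ to $\S xb$;
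- $\S x$ to the initial configuration on $(x,y)$, for each $y$ with $|y|=|x|$;
- each configuration to its successor;
- each accepting configuration to the word $y$ on its track.

These relations are synchronous.

Suppose that $\alpha$ witnesses (5). Give $\S(\alpha{\upharpoonright}k)$ the answer $\mathsf a_{\alpha(k)}$. Give $\mathsf a_0$ to the words derived from these by rules of the last three kinds, and $\mathsf{off}$ to all others. A binary word $y$ is then active iff $P(n,\alpha{\upharpoonright}|y|,y)$, so we have a solution.

Conversely, following the answers of a solution from $\S$ determines a sequence $\alpha$. Every $y$ with $P(n,\alpha{\upharpoonright}|y|,y)$ is active, so (S3) gives (5). ∎

Fix a rule system. For $i\in\{1,2\}$ and $d\in A\cup C$ take a letter $n_{i,d}$, and write $[i,d]$ for the *negative* literal $\neg n_{i,d}$. This literal holds at a pair iff it holds in at least one coordinate. Call a formula *persistent* if it is built from these literals, $\top$ and $\bot$ by $\wedge,\vee,\Diamond,\mu,\nu$. By copying strategies for $\exists$ we see:

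- (P1) Persistent formulas are preserved along maps that preserve edges and the truth of the literals $[i,d]$.
- (P2) If one pointed factor satisfies a persistent formula and the other satisfies $\Box^*\Diamond\top$, then the product satisfies that formula.

For (P2), she follows her strategy in one coordinate and picks arbitrary successors in the other.

For $f:A^*\to C$, start from the tree $A^*$, in which the point $ua$ carries the *symbol* $a$. Attach below each $u$ an infinite path whose points carry the symbol $f(u)$. The root carries no symbol. Let $T^i_f$ be this tree with $[i,d]$ true exactly at the points carrying $d$, and with all literals $[3-i,d]$ false. It satisfies the persistent formula
$$\psi_i:=\nu x.\bigwedge_{a\in A}\Diamond([i,a]\wedge x)\wedge\bigvee_{d\in C}\Diamond\,\nu y.([i,d]\wedge\Diamond y).$$
Conversely, by choosing successors recursively we obtain:

- (P3) For every pointed model of $\psi_i$ there are a function $f$ and a map as in (P1) from $T^i_f$ to that model, sending the root to the distinguished point.

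**Proposition 9.3.** *One can compute a persistent formula $\mathit{err}$ that is false in $T^1_f\times T^2_g$ at the pair of roots iff $f=g$ and $f$ is a solution.*

*Proof.* Consider pairs of words $(ud^k,ve^l)$ of equal length, with $u,v\in A^*$, $d,e\in C$ and $k,l\ge1$. Call such a pair *bad* if one of the following holds:

- $u=v$ and $d\ne e$;
- $u=u_0$ and $d=\mathsf{off}$;
- for some $b$ we have $d=\mathsf a_b$, $u\Rightarrow_bv$ and $e=\mathsf{off}$.

The answers serve as padding, so the bad pairs form a regular language over $(A\cup C)^2$. A finite automaton for it gives a persistent formula $\mathit{err}_1$ saying that some finite path spells a bad pair. Here a step spells $(d,e)$ if it leads to a point satisfying $[1,d]\wedge[2,e]$. In our product, $\mathit{err}_1$ is false iff $f=g$ and (S1), (S2) hold.

Put $\mathit{bit}:=[1,0]\vee[1,1]$, $\mathit{act}:=\Diamond([1,\mathsf a_0]\vee[1,\mathsf a_1])$ and
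$$\mathit{err}_2:=\nu x.\mu y.\big(\mathit{act}\wedge\Diamond(\mathit{bit}\wedge x)\big)\vee\Diamond(\mathit{bit}\wedge y).$$
As $T^2_g$ has no leaves, this formula holds iff $f$ violates (S3). Take $\mathit{err}:=\mathit{err}_1\vee\mathit{err}_2$. ∎

**Proof of Theorem C.** With two more letters $l_1,l_2$, define
$$\xi:=\Box^*\Diamond\top\wedge\big((l_1\wedge\neg l_2\wedge\psi_1)\vee(\neg l_1\wedge l_2\wedge\psi_2)\vee(\neg l_1\wedge\neg l_2\wedge\mathit{err})\big).$$
Its pointed models fall into three kinds, one for each disjunct. We show that $\xi$ fails to be preserved iff the rule system has a solution.

Given a solution $f$, make $l_i$ true and $l_{3-i}$ false at the root of $T^i_f$. Both trees satisfy $\xi$. Their product satisfies none of $l_1$, $l_2$ and $\mathit{err}$, so it falsifies $\xi$.

Conversely, suppose that the product of two models of $\xi$ falsifies $\xi$. The product certainly satisfies $\Box^*\Diamond\top$. By (P2), a product of two models of the same kind is again of that kind, and a product with a factor of the third kind is of the third kind. So, up to order, the factors are of the first and second kinds, and the product falsifies $\mathit{err}$.

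By (P3) there are maps from trees $T^1_f$ and $T^2_g$ to the two factors. The product of these maps is again a map as in (P1). Hence $T^1_f\times T^2_g$ falsifies $\mathit{err}$, and $f$ is a solution by Proposition 9.3. With Proposition 9.2 this proves $\Pi^1_2$-hardness.

For membership, take a counterexample to the preservation of an arbitrary formula $\xi$. Fix positional winning strategies for $\xi$ on the two factors and for $\neg\xi$ on the product. Starting from the distinguished points, close off in ω steps under the coordinates of the moves prescribed by the three strategies. This yields a counterexample with countable factors.

So failure of preservation asserts the existence of two countable structures and three strategies, all of whose matches are won by $\exists$. This is a $\Sigma^1_2$ statement.

Finally, equivalence of formulas is decidable, so the closure of a $\Sigma^1_2$ set of formulas under equivalence is $\Sigma^1_2$. It cannot be $\Pi^1_2$-complete. ∎

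## 10. Conclusions

Each of the seven properties in Theorem A has the same complexity as satisfiability. Preservation under unions of chains joins them, with an effective syntactic characterisation and the same complexity. Preservation under binary direct products admits no effective characterisation.

### Discussion

1. Apart from the single branch property, each decidable property considered here is equivalent to the validity of an explicit formula of polynomial size. For the single branch property our bound depends on the 2-token theorem.

2. The proof of Theorem B uses only ω-chains of trees. Preservation under these therefore implies preservation under all chains.

3. The fragment by which Gouveia & Santocanale [9] characterise $\aleph_1$-continuity is the finite width fragment of [8]. So $\aleph_1$-continuity is ExpTime-complete as well.

4. We do not address the questions in [8] on constructive formulas or on a Lindström theorem. Theorem C concerns direct products and says nothing about reduced products.

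### Questions

1. Chains may also be formed by enlarging the interpretation of $p$ on a fixed frame. Formulas preserved under such chains are those admissible for Scott induction. Is this property decidable, and does it have a syntactic characterisation?

2. Our decision procedures never construct the normal forms. How large must an equivalent formula of $\mu\mathrm{ML}^{\forall\exists}$, or of the continuous fragment, be in the worst case?

## References

[1] M. Bagnol and D. Kuperberg. Büchi good-for-games automata are efficiently recognizable. *FSTTCS*, 2018.

[2] J. van Benthem, B. ten Cate and X. Yang. When do modal definability and preservation theorems transfer to the finite? arXiv:2603.12171, 2026.

[3] U. Boker, D. Kuperberg, O. Kupferman and M. Skrzypczak. Nondeterminism in the presence of a diverse or unknown future. *ICALP*, 2013.

[4] C. C. Chang and H. J. Keisler. *Model Theory*. North-Holland, 1973.

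[5] G. D'Agostino and M. Hollenberg. Logical questions concerning the μ-calculus: interpolation, Lyndon and Łoś–Tarski. *Journal of Symbolic Logic* 65, 2000.

[6] E. A. Emerson and C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM Journal on Computing* 29, 1999.

[7] M. J. Fischer and R. E. Ladner. Propositional dynamic logic of regular programs. *Journal of Computer and System Sciences* 18, 1979.

[8] G. Fontaine and Y. Venema. Some model theory for the modal μ-calculus: syntactic characterisations of semantic properties. *Logical Methods in Computer Science* 14(1:14), 2018.

[9] M. J. Gouveia and L. Santocanale. $\aleph_1$ and the modal μ-calculus. arXiv:1704.03772, 2017.

[10] E. Grädel, W. Thomas and T. Wilke, editors. *Automata, Logics, and Infinite Games*. LNCS 2500, Springer, 2002.

[11] D. Janin and I. Walukiewicz. Automata for the modal μ-calculus and related results. *MFCS*, 1995.

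[12] C. Kupke, J. Marti and Y. Venema. On the size of disjunctive formulas in the μ-calculus. *GandALF*, 2021. arXiv:2109.08310.

[13] K. Lehtinen and A. Prakash. The 2-token theorem: recognising history-deterministic parity automata efficiently. *STOC*, 2025. arXiv:2503.24244.

[14] A. Pnueli and R. Rosner. Distributed reactive systems are hard to synthesize. *FOCS*, 1990.

[15] M. de Rijke. *Extending Modal Logic*. PhD thesis, University of Amsterdam, 1993.

[16] H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.

[17] H. Sturm. Modal Horn classes. *Studia Logica* 64, 2000.
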